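\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title[Recognizing and Approximating the Primes]{Recognizing and Approximating the Primes by Finite Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the automaticity $A(x)$ of the set of primes is at least $x/(\log x)^{3+o(1)}$. The exponent cannot be lowered below $2$, and it equals $2$ under a Hardy--Littlewood conjecture. We also prove a Brun--Titchmarsh inequality for automata. It implies that an automaton with at most $S\leq x^{1-\varepsilon}$ states which accepts all primes up to $x$ accepts $\gg x/\log\log S$ integers up to $x$, and this is best possible.
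\end{abstract}
\maketitle

\section{Introduction and Results}

Fix a base $q\geq 2$. A finite automaton has a finite set of states, one of which is initial and some of which are accepting, and a rule that assigns a new state to every pair of a state and a digit. It accepts a positive integer if the $q$-adic digits of that integer lead from the initial state to an accepting one. The digits may be read starting with the least or with the most significant one; our results hold for both conventions. A general reference is \cite{AS}. The automaticity $A(x)$ of the set $\PP$ of primes is the least number of states of an automaton which, among the integers in $[1,x]$, accepts exactly the primes.

That no finite automaton recognizes all of $\PP$ goes back to Minsky and Papert \cite{MP} and to Hartmanis and Shank \cite{HS}. Shallit \cite{Sh} proved $A(x)\gg x^{1/43}$, and Dubbe \cite{Du} obtained
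\[
x\exp\left(-c(\log\log x)^2\log\log\log x\right)\leq A(x)\ll\frac{x}{\log x\log\log\log x}.
\]
We determine $A(x)$ up to a factor $(\log x)^{1+o(1)}$. Throughout, $x$ is sufficiently large, and implied constants may depend on $q$ and on the fixed parameters $\delta$, $\varepsilon$, $B$.

\begin{Theo}\label{T:main}
We have
\[
A(x)\gg\frac{x}{(\log x)^3(\log\log x)^7}.
\]
For fixed $\delta>0$, the same lower bound holds for the number of states of every automaton which accepts at least $\delta\pi(x)$ primes and no composite number in $[1,x]$.
\end{Theo}

In Section~\ref{S:further} we show that $A(x)\ll x\log\log x/(\log x)^2$, and that a Hardy--Littlewood conjecture implies $A(x)=x/(\log x)^{2+o(1)}$. We have not been able to reach the exponent $2$ unconditionally.

Our second theorem allows the automaton to accept any number of composite integers. It resembles the Brun--Titchmarsh inequality, with the number of states in the role of the modulus.

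\begin{Theo}\label{T:BT}
Fix $B\geq1$. Let $16\leq S\leq x/2$, and let $\X$ be the set of integers in $[1,x]$ accepted by an automaton with at most $S$ states. Then
\[
|\X\cap\PP|\ll\frac{\log\log S}{\log(x/S)}\left(|\X|+\frac{x}{(\log S)^B}\right).
\]
\end{Theo}

\begin{Cor}\label{C}
{\rm(i)} Fix $\varepsilon>0$ and let $16\leq S\leq x^{1-\varepsilon}$. Among the automata with at most $S$ states which accept all primes up to $x$, the least number of accepted integers in $[1,x]$ is $\asymp x/\log\log S$.

{\rm(ii)} There is a constant $C=C(q)$ such that every automaton with at most $x/(\log x)^C$ states decides primality wrongly for at least $(1-o(1))\pi(x)$ integers in $[1,x]$.
\end{Cor}

Both parts are sharp. By the first, trial division by the primes up to about $\log S$ is an optimal filter, apart from a constant factor. The bound in the second is attained by the automaton which rejects everything.

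As in \cite{Du}, we consider integers with $n$ digits and attach to each initial word $w$ of length $n-m$ the set $A_w\subseteq[0,y)$, $y=q^m$, of its completions to a prime. If many words share the same set, this set misses many residue classes modulo primes $p$ slightly larger than $\log x$, and should therefore be small. This interplay of the larger and the large sieve was used by Elsholtz \cite{El} for sumsets in the primes. The ordinary large sieve, however, compares $|A_w|$ with $y$, whereas the average of $|A_w|$ is only about $y/\log x$. Our main step, Lemma~\ref{L:key}, is a large sieve inequality which recovers nearly all of this factor $\log x$ for almost every $w$. It is effective when $y/\log x$ is about $p^2$, and this is the source of the exponent $3$. For Theorem~\ref{T:BT} we use Selberg's weights as an enveloping sieve, following Ramar\'e and Ruzsa \cite{RR}.

\section{Some number theory}

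Put $y=q^m$, $Q=q^{n-m}$, $L=\log q^n$ and $\ell=\log L$. The letters $w$ and $a$ denote integers in $[0,Q)$ and $[0,y)$, which we identify with words of length $n-m$ and $m$. The word $w$ followed by $a$ represents the integer
\[
\langle w,a\rangle=\alpha w+\beta a,
\]
where $(\alpha,\beta)=(1,Q)$ if the least significant digit is read first, and $(\alpha,\beta)=(y,1)$ otherwise. In either case, for each prime $p\nmid q$ there is a unit $\kappa_p$ modulo $p$ with
\begin{equation}\label{E:kappa}
p\mid\langle w,a\rangle\iff a\equiv\kappa_pw\pmod p.
\end{equation}
We write $A_w=\{a:\langle w,a\rangle\in\PP\}$.

\begin{Lem}\label{L:classes}
Let $\X$ be the set of integers in $[1,x]$ accepted by an automaton with at most $S$ states, let $\X_n=\X\cap[q^{n-1},q^n)$, and let $1\leq m<n$. There are a partition of $[0,Q)$ into at most $3S$ classes $W$ and sets $X_W\subseteq[0,y)$ such that, for $w\in W$, we have $\langle w,a\rangle\in\X_n$ if and only if $a\in X_W$.
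\end{Lem}

\begin{proof}
The set $I_w=\{a:q^{n-1}\leq\langle w,a\rangle\leq x\}$ takes at most three values. Indeed, in the first convention it is given by $y/q\leq a\leq\lfloor(x-w)/Q\rfloor$. In the second it is empty or all of $[0,y)$, unless $w=\lfloor x/y\rfloor$. Now classify $w$ by $I_w$ and by the state reached after reading $w$.
\end{proof}

\begin{Lem}\label{L:second}
For $0\leq m<n$ we have
\[
\sum_w|A_w|^2\ll Q\left(\frac{y}{\log Q}+\frac{y^2}{\log^2Q}\right).
\]
\end{Lem}

\begin{proof}
We count the triples $(w,a,a')$ with $a,a'\in A_w$. At most $\pi(Qy)$ of them have $a=a'$. Let $h=|a-a'|>0$. The admissible $w>\sqrt Q$ avoid two classes modulo each prime $p\leq\sqrt Q$ with $p\nmid qh$, and one class if $p\mid h$, $p\nmid q$. By the upper bound sieve \cite[Theorem 2.2]{HR}, the pair $a,a'$ contributes $\ll\frac{h}{\varphi(h)}Q/\log^2Q$. Finally, $\sum_{h<y}h/\varphi(h)\ll y$.
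\end{proof}

Until the end of Lemma~\ref{L:key} we assume that $n$ is large and that
\begin{equation}\label{E:range}
P\geq L,\qquad P^2L^{1/2}\leq y\leq L^4.
\end{equation}
Let $\mathcal P$ be the set of primes in $(P,2P]$. The next lemma is the counting argument behind Gallagher's larger sieve \cite{Ga1}.

\begin{Lem}\label{L:larger}
Let $K$ be a positive integer with $|\mathcal P|\geq KL/\ell$. If $W\subseteq[0,Q)$ has at least $K$ elements and occupies $\nu_p$ classes modulo $p$, then $\sum_{p\in\mathcal P}\nu_p\geq K|\mathcal P|/2$.
\end{Lem}

\begin{proof}
We may assume $|W|=K$. Then $K-\nu_p$ is at most the number of unordered pairs of distinct elements of $W$ which are congruent modulo $p$. A positive integer below $Q$ has at most $L/\ell$ prime factors exceeding $L$. Hence $\sum_p(K-\nu_p)\leq\binom K2L/\ell\leq K|\mathcal P|/2$.
\end{proof}

Write $e(\theta)=e^{2\pi i\theta}$ and consider the column vectors
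\[
v_a=\big(e(ab/p)\big)_{p\in\mathcal P,\,1\leq b<p}\in\mathbb C^N,\qquad N=\sum_{p\in\mathcal P}(p-1)\ll\frac{P^2}{\ell}.
\]
For $T\subseteq[0,y)$ let $\Delta(T)$ be the largest eigenvalue of the positive semidefinite matrix $\mathsf M(T)=\sum_{a\in T}v_av_a^*$. Equivalently, $\Delta(T)$ is the least constant such that
\begin{equation}\label{E:LS}
\sum_{p\in\mathcal P}\sum_{b=1}^{p-1}|\hat f(b/p)|^2\leq\Delta(T)\sum_a|f(a)|^2,\qquad\hat f(\theta)=\sum_af(a)e(a\theta),
\end{equation}
for all functions $f$ supported on $T$. In particular, $\Delta(T)$ increases with $T$. We shall twice use the standard bound
\begin{equation}\label{E:G}
\sum_{d\leq R,\,(d,k)=1}\frac{\mu^2(d)}{\varphi(d)}\geq\frac{\varphi(k)}{k}\log R.
\end{equation}
The second part of the following lemma uses a device of Bombieri and Davenport \cite{BD}.

\begin{Lem}\label{L:LS}
{\rm(i)} If $T$ misses at least $\nu_p$ classes modulo each $p\in\mathcal P$, then
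\[
|T|\sum_{p\in\mathcal P}\frac{\nu_p}{p}\leq\Delta(T).
\]

{\rm(ii)} If $T$ misses a class modulo each prime $r\leq L^{1/4}$ with $r\nmid q$, then $\Delta(T)\ll y/\ell$.
\end{Lem}

\begin{proof}
(i) Let $f$ be the indicator function of $T$, and let $T_c$ be the number of elements of $T$ congruent to $c$ modulo $p$. Then
\[
\sum_{b=1}^{p-1}|\hat f(b/p)|^2=p\sum_{c\bmod p}\left(T_c-\frac{|T|}{p}\right)^2\geq\frac{\nu_p}{p}|T|^2,
\]
and we apply (\ref{E:LS}).

(ii) Let $f$ be supported on $T$, and let $d\leq L^{1/4}$ be squarefree and coprime to $q$. Since $f$ vanishes on a class modulo each prime factor of $d$, Montgomery's inequality \cite{Mo} gives
\[
\frac{|\hat f(b/p)|^2}{\varphi(d)}\leq\sum_{\substack{c\bmod d\\(c,d)=1}}\left|\hat f\left(\frac bp+\frac cd\right)\right|^2.
\]
We sum over $p$, $b$ and $d$. The fractions on the right are distinct modulo $1$ and have denominators at most $2PL^{1/4}$. By the large sieve inequality \cite{MV1}, the total on the right is at most $(y+4P^2L^{1/2})\sum|f(a)|^2\leq5y\sum|f(a)|^2$. By (\ref{E:G}), the sum of $1/\varphi(d)$ is $\gg\ell$.
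\end{proof}

Passing to a random subset reduces $\Delta$ further.

\begin{Lem}\label{L:random}
Let $T'$ contain each element of $T$ independently with probability $\theta$. For every integer $t\geq1$,
\[
\big(\E\,\Delta(T')^t\big)^{1/t}\leq e^2\theta\Delta(T)+N(\log N+t).
\]
\end{Lem}

\begin{proof}
We use the matrix Chernoff inequality of Tropp \cite[Theorem 1.1]{Tr} in the following form. If $Y_i$ are independent positive semidefinite $N\times N$ matrices of norm at most $R$, and $\lambda=\|\sum\E Y_i\|$, then
\[
\Pr\left(\Big\|\sum Y_i\Big\|\geq u\right)\leq N(e\lambda/u)^{u/R}\qquad(u>\lambda).
\]
For $\mathsf M(T')$ we have $R=N$ and $\lambda=\theta\Delta(T)$. Thus, for $u\geq0$, the probability that $\Delta(T')$ exceeds $e^2\lambda+N\log N+Nu$ is at most $e^{-u}$. An exponential random variable has $t$-th moment $t!\leq t^t$, so Minkowski's inequality completes the proof.
\end{proof}

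We now show that the sets $A_w$ inherit this bound. We compare them with a set sifted by random residue classes, as in the model of Banks, Ford and Tao \cite{BFT}.

\begin{Lem}\label{L:key}
There is a constant $C_1=C_1(q)$ such that all but at most $Q/L^2$ values of $w$ satisfy
\[
\Delta(A_w)\leq C_1\Delta_0,\qquad\text{where}\quad\Delta_0=\frac{\ell^2y}{L}+P^2.
\]
\end{Lem}

\begin{proof}
Put
\[
t=\lceil\ell\rceil,\qquad s=\lceil20t\ell\rceil,\qquad z=Q^{1/(2s)},
\]
so that $\log z\asymp L/\ell^2$. In this proof $r$ runs over the primes up to $z$ which do not divide $q$. Given a class $c_r$ modulo each $r$, the sifted set consists of those $a\in[0,y)$ which lie in none of these classes. Let $\B_w$ be the sifted set for $c_r=\kappa_rw$, and let $\B$ be the sifted set for independent, uniformly distributed $c_r$. By (\ref{E:kappa}) we have $A_w\subseteq\B_w$ whenever $w>z$.

First, we show that there is a constant $C_2\geq1$ with
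\begin{equation}\label{E:model}
\E\,\Delta(\B)^t\leq(C_2\Delta_0)^t.
\end{equation}
Fix the classes $c_r$ with $r\leq L^{1/4}$, and let $T$ be the subset of $[0,y)$ avoiding them. Then $\Delta(T)\ll y/\ell$ by Lemma~\ref{L:LS}. For $r>y^2$ let $F_r$ be the set of $a$ removed by $r$. It is empty with probability $1-y/r$, and equals any given singleton with probability $1/r$. Let $F_r'$ contain each $a\in[0,y)$ with probability $1/(r-y+1)$, independently for all $a$ and all $r>y^2$. For both $F_r$ and $F_r'$, a given singleton is $1/(r-y)$ times as likely as the empty set. Hence $(F_r)_r$ is distributed as $(F_r')_r$ conditioned on the event that $|F_r'|\leq1$ for all $r$. This event fails with probability at most
\[
\frac{y^2}{2}\sum_{r>y^2}\frac1{(r-y+1)^2}\leq\frac{y^2}{2(y^2-y+1)}\leq\frac23.
\]
Since $\B\subseteq T\setminus\bigcup F_r$, the conditional expectation of $\Delta(\B)^t$ is at most $3\,\E\,\Delta(T')^t$, where $T'=T\setminus\bigcup F_r'$. The set $T'$ contains the elements of $T$ independently with probability
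\[
\theta\leq\prod_{y^2<r\leq z}\left(1-\frac1r\right)\ll\frac{\log y}{\log z}\ll\frac{\ell^3}{L}.
\]
As $N(\log N+t)\ll P^2$, Lemma~\ref{L:random} gives (\ref{E:model}).

Next, we show that every $I\subseteq[0,y)$ with $|I|\leq t$ satisfies
\begin{equation}\label{E:Brun}
\left|\frac1Q\#\{w:I\subseteq\B_w\}-\Pr(I\subseteq\B)\right|\leq y^{-t}.
\end{equation}
This is Brun's pure sieve. Let $\rho(r)\leq t$ be the number of classes modulo $r$ which meet $I$. For a product $d$ of $\omega(d)$ distinct primes $r$, put $\rho(d)=\prod_{r\mid d}\rho(r)$, and let $\chi_d$ indicate that $c_r$ meets $I$ for all $r\mid d$. By the Bonferroni inequalities, the indicator of the event that $I$ lies in the sifted set differs from $\sum_{\omega(d)<s}\mu(d)\chi_d$ by at most $\sum_{\omega(d)=s}\chi_d$. For random classes the mean of $\chi_d$ is $\rho(d)/d$. For $c_r=\kappa_rw$, its mean over $w$ differs from this by at most $\rho(d)/Q$. Since $\sum_r\rho(r)/r\leq2t\ell\leq s/10$, the left side of (\ref{E:Brun}) is at most
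\[
\frac{2(s/10)^s}{s!}+\frac{(2tz)^s}{Q}\leq2e^{-s}+(2t)^sQ^{-1/2}\leq3L^{-20t}\leq y^{-t}.
\]

Finally, for any set $T$ we have
\[
\tr\mathsf M(T)^t=\sum_{a_1,\ldots,a_t\in T}(v_{a_1}^*v_{a_2})(v_{a_2}^*v_{a_3})\cdots(v_{a_t}^*v_{a_1}).
\]
There are $y^t$ possible tuples, and each product has modulus at most $N^t$. Moreover, $\Delta(T)^t\leq\tr\mathsf M(T)^t\leq N\Delta(T)^t$ and $N\leq P^2\leq\min(L^4,\Delta_0)$. So (\ref{E:Brun}) and (\ref{E:model}) yield
\[
\frac1Q\sum_w\Delta(\B_w)^t\leq\E\tr\mathsf M(\B)^t+N^t\leq2L^4(C_2\Delta_0)^t.
\]
Take $C_1=e^7C_2$. As $e^t\geq L$, at most $2Q/L^3$ values of $w$ have $\Delta(\B_w)>C_1\Delta_0$. Together with the $w\leq z$ these are fewer than $Q/L^2$.
\end{proof}

The remaining two lemmas serve Theorem~\ref{T:BT}, and we no longer assume (\ref{E:range}). Let $D\geq36q$ and $R=y^{1/24}\geq2$. Let $\mathcal D$ be the set of squarefree integers, including $1$, whose prime factors all lie in $(D,R]$. By (\ref{E:G}) and Mertens' theorem,
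\begin{equation}\label{E:G2}
G:=\sum_{d\in\mathcal D,\,d\leq R}\frac1{\varphi(d)}\gg\frac{\log y}{\log D}.
\end{equation}
Put $\psi_p(k)=-1$ if $p\mid k$, and $\psi_p(k)=1/(p-1)$ otherwise. For $d\in\mathcal D$ put $\psi_d=\prod_{p\mid d}\psi_p$. The following expansion of Selberg's weights is of the kind given in \cite{RR}.

\begin{Lem}\label{L:Selberg}
There is a function $F=\sum_{d\in\mathcal D,\,1<d\leq R^2}\gamma_d\psi_d$ with real coefficients $|\gamma_d|\leq3^{\omega(d)}$ such that $1+F\geq0$ everywhere, and $1+F(k)=G$ for all primes $k>R$.
\end{Lem}

\begin{proof}
Define $F$ by $G\,(1+F)=\big(\sum_{d\in\mathcal D,\,d\leq R}\psi_d\big)^2$. Only the expansion needs proof. We have $\psi_p^2=\frac1{p-1}-\frac{p-2}{p-1}\psi_p$. Hence, for pairwise coprime $g,d_1,d_2\in\mathcal D$,
\[
\psi_{gd_1}\psi_{gd_2}=\sum_{g_1g_2=g}\frac{\psi_{g_2d_1d_2}}{\varphi(g_1)}\prod_{p\mid g_2}\frac{2-p}{p-1}.
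\]
We sum this over $gd_1,gd_2\leq R$. The coefficient of $\psi_1$ is $G$. Any $d\in\mathcal D$ has $3^{\omega(d)}$ factorizations $d=g_2d_1d_2$, and for each of them the sum of $1/\varphi(g_1)$ is at most $G$.
\end{proof}

\begin{Lem}\label{L:variance}
For every $W\subseteq[0,Q)$ we have
\[
\frac1y\sum_a\Big(\sum_{w\in W}F(\langle w,a\rangle)\Big)^2\ll|W|^2\big(D^{-1/2}+y^{-1/2}\big)+|W|\big(Qe^{-\sqrt D/2}+\log^{18}y\big).
\]
\end{Lem}

\begin{proof}
Fix $w,w'$ and put $h=w-w'$. For $d,d'\leq R^2$ in $\mathcal D$, the function $a\mapsto\psi_d(\langle w,a\rangle)\psi_{d'}(\langle w',a\rangle)$ is bounded by $1$ and has period $dd'\leq R^4$. Each $\psi_p$ has mean zero, so by (\ref{E:kappa}) the mean of this function over a period vanishes for $d\neq d'$. For $d=d'$ the mean is $\prod_{p\mid d}m_p$, where $m_p=1/(p-1)$ if $p\mid h$, and $m_p=-1/(p-1)^2$ otherwise. Also $\sum|\gamma_d|\leq R^4$, because $3^{\omega(d)}\leq d$. Therefore
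\begin{align*}
\frac1y\sum_aF(\langle w,a\rangle)F(\langle w',a\rangle)&\leq\prod_{D<p\leq R}(1+9|m_p|)-1+\frac{2R^{12}}{y}\\
&\leq\Phi(h)+2y^{-1/2},
\end{align*}
where
\[
\Phi(h)=\exp\left(\frac{18}{D}+18\sigma(h)\right)-1,\qquad\sigma(h)=\sum_{p\mid h,\ D<p\leq R}\frac1p.
\]
We have $\Phi(0)\ll\log^{18}y$. If $\sigma(h)\leq D^{-1/2}$, then $\Phi(h)\ll D^{-1/2}$. Otherwise $18\sigma(h)\leq D\sigma(h)/2\leq D\sigma(h)-\sqrt D/2$. So in all cases
\[
\Phi(h)\ll D^{-1/2}+e^{-\sqrt D/2}e^{D\sigma(h)}.
\]
Expanding $e^{D\sigma(h)}$ as a sum over the divisors of $h$, we find
\[
\sum_{h=1}^Qe^{D\sigma(h)}\leq Q\prod_{p>D}\left(1+\frac{e^{D/p}-1}{p}\right)\leq Q\prod_{p>D}\left(1+\frac{2D}{p^2}\right)\ll Q.
\]
The lemma follows on summing over $w'\in W$ and then over $w\in W$.
\end{proof}

\section{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{T:main}]
It suffices to prove the second statement. Let the automaton have $S$ states, and use the notation of Lemma~\ref{L:classes}. At least $\delta\pi(x)/2$ of the primes in $\X$ are $\gg x$, and these have boundedly many different lengths. So there are a constant $\eta=\eta(\delta,q)>0$ and an integer $n$ with $q^n\asymp x$ and $|\X_n|\geq3\eta q^n/L$. We choose
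\[
K=\lceil32C_1\ell^3/\eta\rceil,\qquad P=4KL,
\]
and let $y$ be the least power of $q$ with $y\geq LP^2/\ell^2$. Then $y\asymp L^3\ell^4$, condition (\ref{E:range}) holds, and $\Delta_0\leq2\ell^2y/L$. By the prime number theorem, $|\mathcal P|\geq P/(4\ell)=KL/\ell$.

The classes which consist only of exceptions to Lemma~\ref{L:key} account for at most $q^n/L^2\leq\eta q^n/L$ elements of $\X_n$. Let $W$ be any other class with $|W|\geq K$. Since $X_W\subseteq A_w$ for all $w\in W$, we have $\Delta(X_W)\leq C_1\Delta_0$. All elements of $\X_n$ are primes exceeding $2P$, so $X_W$ misses the class $\kappa_pw$ for all $w\in W$ and $p\in\mathcal P$. By Lemma~\ref{L:larger}, the numbers $\nu_p$ of these classes satisfy
\[
\sum_{p\in\mathcal P}\frac{\nu_p}{p}\geq\frac{K|\mathcal P|}{4P}\geq\frac{K}{16\ell}.
\]
Now Lemma~\ref{L:LS}(i) gives
\[
|X_W|\leq\frac{16\ell}{K}\cdot\frac{2C_1\ell^2y}{L}\leq\frac{\eta y}{L}.
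\]
Such classes therefore also account for at most $\eta q^n/L$ elements of $\X_n$.

At least $\eta q^n/L$ elements remain, and they come from classes with fewer than $K$ members. These classes contain at most $3SK$ words. The Cauchy--Schwarz inequality and Lemma~\ref{L:second} give
\[
\left(\frac{\eta Qy}{L}\right)^2\leq3SK\sum_w|A_w|^2\ll SK\frac{Qy^2}{L^2}.
\]
Hence $S\gg Q/K\asymp x/(L^3\ell^7)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:BT}]
Put $H=x/S$ and $D=36q(\log S)^{4B}$, so that $\log D\asymp\log\log S$. If $H\leq D^{200}$, then $\log\log S/\log H\gg1$ and the claim is trivial. Otherwise let $y$ be the power of $q$ with $H^{1/4}/q<y\leq H^{1/4}$. Then $y\geq D^{49}$, and (\ref{E:G2}) gives $G\gg\log H/\log\log S$.

The integers below $S\sqrt H$ may be ignored, as their number is at most $x/\sqrt H\ll xD^{-1/4}/\log H$. So consider $n$ with $S\sqrt H\leq q^n\leq qx$. Then $Q\geq Sy$, and all elements of $\X_n$ exceed $R$. Lemmas~\ref{L:classes} and~\ref{L:Selberg} show that
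\[
G\,|\X_n\cap\PP|\leq\sum_{k\in\X_n}(1+F(k))\leq|\X_n|+\sum_W\sum_a\Big|\sum_{w\in W}F(\langle w,a\rangle)\Big|.
\]
We apply the Cauchy--Schwarz inequality and Lemma~\ref{L:variance} to the sum over $a$. Since $\sum_W|W|=Q$ and $\sum_W|W|^{1/2}\leq(3SQ)^{1/2}$, the sum over $W$ is
\[
\ll q^n\left(D^{-1/4}+y^{-1/4}+S^{1/2}e^{-\sqrt D/4}+(S/Q)^{1/2}\log^9y\right)\ll q^nD^{-1/4}.
\]
In the last step we used $\sqrt D\geq6\log S$, $S/Q\leq1/y$ and $y\geq D$. We sum over $n$, divide by $G$, and note that $D^{-1/4}\leq(\log S)^{-B}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
(i) If all primes up to $x$ are accepted, Theorem~\ref{T:BT} with $B=1$ gives $|\X|+x/\log S\gg x/\log\log S$. This proves the lower bound when $S$ is at least some constant $S_0$. For smaller $S$ we apply the result for $S_0$.

For the upper bound we may assume that $S$ is large, since otherwise we can accept everything. Put $u=\frac1{10}\log S$ and $M=\prod_{p\leq u}p\leq4^u\leq S^{1/7}$. We accept the integers which are coprime to $M$ or at most $u$. It is enough to store the value read so far and the current power of $q$, both modulo $M$, and to run in parallel an automaton for the set $[1,u]$. This takes $\OO(M^2u)$ states, which is less than $S$. The number of accepted integers up to $x$ is at most $(x/M+1)\varphi(M)+u\ll x/\log\log S$.

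(ii) Apply Theorem~\ref{T:BT} with $B=2$ and $S=x/(\log x)^C$. If $C$ is large enough, we obtain $2|\X\cap\PP|\leq|\X|+x/\log^2S$. The number of wrong decisions is
\[
\pi(x)+|\X|-2|\X\cap\PP|\geq\pi(x)-x/\log^2S.\qedhere
\]
\end{proof}

\section{Further results}\label{S:further}

The upper bound in \cite{Du} comes from counting the possible sets $A_w$. It improves if we take into account that most of these sets are sparse.

\begin{Theo}\label{T:upper}
We have $A(x)\ll x\log\log x/(\log x)^2$.
\end{Theo}

\begin{proof}
Let $n$ be minimal with $q^n>x$. For a word $w$ of length $n-m$, where $0\leq m\leq n$, let $V_w$ be the set of words $v$ of length at most $m$ such that $wv$ represents a prime. We take the distinct pairs $(m,V_w)$ as states, together with a rejecting sink. The digit $d$ leads from $(m,V)$ to $(m-1,\{v:dv\in V\})$, or to the sink if $m=0$. The initial state is the one with $m=n$, and $(m,V)$ is accepting if $V$ contains the empty word. This automaton is correct on all words of length at most $n$.

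The number of states with $q^m>L^2/\ell$ is at most the sum of $q^{n-m}$ over these $m$, which is $\ll x\ell/L^2$. Now let $y=q^m\leq L^2/\ell$. The words of length $i$ in $V_w$ form the set $A_w$ belonging to the parameters $Q$ and $q^i$. Summing over $i\leq m$ with Minkowski's inequality, we get from Lemma~\ref{L:second}
\[
\sum_w|V_w|^2\ll x\left(\frac1L+\frac y{L^2}\right).
\]
Put $h=L/(5\ell)$. There are fewer than $L^2$ words $v$, so at most $(L^2)^h\leq\sqrt x$ different sets $V_w$ have at most $h$ elements. The number of $w$ with $|V_w|>h$ is $\ll xh^{-2}(1/L+y/L^2)$. Summing over the $\OO(\ell)$ values of $m$, we obtain $\OO(\ell\sqrt x+x\ell^3/L^3+x\ell/L^2)$ states.
\end{proof}

We expect this bound to give the true exponent. Consider the following uniform version of the prime tuples conjecture of Hardy and Littlewood. For all fixed $k$ and $B$, and uniformly for distinct integers $0\leq h_1,\ldots,h_k\leq U\log^3U$, the number of integers $0\leq u<U$ for which all $u+h_i$ are prime is
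\begin{equation}\label{E:HL}
\mathfrak S\int_2^U\frac{dv}{\prod_i\log(v+h_i)}+\OO_{k,B}\left(\frac{U}{\log^BU}\right),\qquad\mathfrak S=\prod_p\frac{1-\rho(p)/p}{(1-1/p)^k},
\end{equation}
where $\rho(p)$ is the number of classes modulo $p$ occupied by the $h_i$.

\begin{Theo}
If {\rm(\ref{E:HL})} holds, then $A(x)=x/(\log x)^{2+o(1)}$.
\end{Theo}

\begin{proof}
By Theorem~\ref{T:upper} only the lower bound is needed. We use the method of moments, as Gallagher \cite{Ga2} did for primes in short intervals. Fix $0<\varepsilon<1/4$, let $q^n\leq x<q^{n+1}$, and take
\[
y\asymp L^{2+2\varepsilon},\qquad J=\lfloor L^{1+\varepsilon}\rfloor,\qquad U=\alpha Q.
\]
Let $p\in(L,3L]$ be a prime and $c\in[y/q,y/q+p)$ an integer. Put $d=\beta p$ and $h_j=\beta c+jd$ for $0\leq j<J$. Then $c+pj<y$ and $\langle w,c+pj\rangle=\alpha w+h_j$. Let $Z(u)$ be the number of $j$ for which $u+h_j$ is prime. We claim that
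\begin{equation}\label{E:empty}
\#\{0\leq u<U:(u+h_0,d)=1,\ Z(u)=0\}\ll U/L^6.
\end{equation}

Fix an even integer $t\geq12/\varepsilon$, put $z=L^{2t+10}$, and let $M$ be the product of the primes up to $z$. Choose a real $v\in[U/z,U]$ and a class $b$ modulo $M$ uniformly and independently. Given $v$ and $b$, let $\xi_j\in\{0,1\}$ be independent, with mean $M/(\varphi(M)\log(v+h_j))$ if $(b+h_j,M)=1$, and with mean $0$ otherwise. The nonzero differences $h_i-h_j$ have no prime factor exceeding $z$. So for any set $I$ of at most $t$ indices, the factors of $\mathfrak S$ at the primes above $z$ contribute $1+\OO(1/z)$, and $\mathfrak S\ll\ell^t$. By (\ref{E:HL}), the proportion of $u<U$ with $u+h_j$ prime for all $j\in I$ is therefore $\E\prod_{j\in I}\xi_j+\OO(\ell^t/z)$. Put $\Xi=\sum_j\xi_j$ and $Z_0=\frac{d}{\varphi(d)}\frac JL\gg L^\varepsilon$. Expanding the power and using $(1+J)^t\leq L^{2t}$, we obtain
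\begin{equation}\label{E:moment}
\frac1U\sum_{0\leq u<U}\left(1-\frac{Z(u)}{Z_0}\right)^t=\E\left(1-\frac{\Xi}{Z_0}\right)^t+\OO(L^{-9}).
\end{equation}

If $(b+h_0,d)>1$, then $\Xi=0$. Now condition on $(b+h_0,d)=1$, and let $M'$ be the largest divisor of $M$ coprime to $d$. The number $Y$ of $j$ with $(b+h_j,M')=1$ is distributed like the number of integers coprime to $M'$ in a random interval of length $J$. Its mean is $Y_0=J\varphi(M')/M'\gg J/\ell$, and a theorem of Montgomery and Vaughan \cite{MV2} states that $\E(Y-Y_0)^t\ll_tY_0^{t/2}+Y_0$. Given $v$ and $b$, the variable $\Xi$ has mean
\[
\lambda=Z_0\frac{Y}{Y_0}\left(1+\OO\left(\frac\ell L\right)\right).
\]
As it is a sum of independent indicators, its $t$-th central moment is $\ll_t1+\lambda^{t/2}$. By Minkowski's inequality, the $t$-th moment of $1-\Xi/Z_0$ under our conditioning is
\[
\ll\left(Z_0^{-1/2}+Y_0^{-1/2}+\ell/L\right)^t\ll L^{-6}.
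\]
Hence (\ref{E:moment}) equals $1-\varphi(d)/d+\OO(L^{-6})$, and this bounds the proportion of $u$ with $Z(u)=0$. The $u\in(z,U)$ with $(u+h_0,d)>1$ all have $Z(u)=0$, and there are $(1-\varphi(d)/d)U+\OO(z)$ of them. Subtracting these proves (\ref{E:empty}).

There are $\OO(L^2)$ pairs $(p,c)$, so the sets in (\ref{E:empty}) together have $\OO(U/L^4)=o(Q)$ elements. Thus there are $\gg Q$ integers $w\in[Q/q,Q)$ coprime to $q$ for which $\alpha w$ lies in none of them. For such $w$, the condition $(\alpha w+h_0,d)=1$ means $c\not\equiv\kappa_pw\pmod p$. So $A_w\cap[y/q,y)$ meets every class modulo $p$ except $\kappa_pw$, for every prime $p\in(L,3L]$. The product of these primes exceeds $Q$, hence $A_w\cap[y/q,y)$ determines $w$. All integers $\langle w,a\rangle$ involved have exactly $n$ digits, so these words $w$ lead to different states. We conclude that $A(x)\gg Q\gg x/L^{2+2\varepsilon}$.
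\end{proof}

\end{document}
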